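\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\C}{\mathcal C}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Tri}{\mathcal T}
\newcommand{\bigO}{\mathcal O}
\newcommand{\xd}{x^\dagger}
\newcommand{\db}{\overline\delta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The Sharp Smallness Condition for the Iteratively Regularized
Gau{\ss}-Newton Method with Convex Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper treats the iteratively regularized Gau{\ss}-Newton method for
nonlinear ill-posed problems with a convex constraint, noisy data and a noisy
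operator. St\"uck, Burger and Hohage proved a square root rate under a projected
source condition with a sufficiently small source element. We replace their
smallness assumption by $rL\rho<1$, where $L$ is the Lipschitz constant of the
derivative, $\rho$ bounds the source element, and $r$ bounds the quotients of
consecutive regularization parameters. Under this condition the iteration has
exactly the rates of constrained Tikhonov regularization of the linearized
equation, up to the saturation order $\delta^{2/3}$, and an a posteriori
stopping rule attains them. For every $r>1$ the result is false as soon as
$rL\rho\ge1$.
\end{abstract}

\section{Introduction}
We determine how small a source element has to be for a regularized Newton
method to converge at the rates of the linear theory. Let $\X,\Y$ be real
Hilbert spaces, let $\C\subset\X$ be nonempty, closed and convex, and let
$F:\C\to\Y$ be Gateaux differentiable. The task is to solve
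\begin{equation}\label{eq:op}
F(\xd)=g,\qquad \xd\in\C,
\end{equation}
from approximations $F_\delta$ of $F$ and $g_\delta$ of $g$. Starting at
$x_0\in\C$, the constrained iteratively regularized Gau{\ss}-Newton method
(IRGNM) computes
\begin{subequations}\label{eq:method}
\begin{equation}\label{eq:step}
x_{n+1}=\argmin_{x\in\C}\Big[\|F_\delta(x_n)+F_\delta'[x_n](x-x_n)-g_\delta\|^2
+\alpha_n\|x-x_0\|^2\Big],
\end{equation}
where, for some $r>1$,
\begin{equation}
\alpha_n>0,\qquad 1\le\alpha_n/\alpha_{n+1}\le r,\qquad \alpha_n\to0 .
\end{equation}
\end{subequations}
St\"uck, Burger and Hohage \cite{SBH} studied this method for the
reconstruction of nonnegative densities in 4Pi microscopy. Their Theorem 2.1
bounds the error by $\bigO(\sqrt\delta+\delta')$ for an a priori stopping rule.
Here $\delta$ is the error in $g$ and $F$, and $\delta'$ is the error in $F'$.
They assume a Lipschitz condition on the derivative, with constant $L$, and a
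projected source condition with a sufficiently small bound $\rho$. They leave
the construction of a good stopping rule as an open problem.

For $\C=\X$ the method goes back to Bakushinski{\u\i} \cite{Bak}; see
\cite{BNS} for convergence rates, \cite{BKK} for converse results and
\cite{Kok} for a posteriori stopping with a perturbed operator. Closest to our
result is a theorem of Jin \cite{Jin}. For an exact operator without
constraints he obtained an oracle inequality, and all rates from $\delta^{1/2}$
to $\delta^{2/3}$, under the Lipschitz condition alone. His proof uses spectral
theory and again requires $L\rho$ to be sufficiently small. Convex constraints
and penalties are admitted in \cite{DFHJM,HW,JZ}, with operator errors in
\cite{DFHJM} and a posteriori rules in \cite{HW,JZ}. These papers use
variational source conditions which, as pointed out in \cite{HW}, do not cover
H\"older exponents above $1/2$. For global minimizers of the nonlinear Tikhonov
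functional, the explicit condition $L\rho<1$ has been known since \cite{EKN}.

Theorem \ref{thm:main} adds two things to these results. First, it identifies
the exact smallness condition for the IRGNM, namely $rL\rho<1$. To our
knowledge this is new even without constraints and operator errors. In
particular, taking $r$ close to $1$ makes the whole range $L\rho<1$ accessible
with one undamped Gau{\ss}-Newton step per parameter. Second, for an arbitrary
set $\C$ it gives all rates up to saturation, a converse, and an a posteriori
stopping rule. Even without additional smoothness the bound of \cite{SBH}
improves to $o(\sqrt\delta)+\bigO(\delta')$.

The comparison with the linearized equation follows \cite{Jin,SBH}, and the
stopping rule is Lepski{\u\i}'s balancing principle as used in \cite{BH,HW}.
The main difficulty is to show that the iterates reach the region where this
comparison is effective. For source elements of norm at most $0.83/L$ we follow
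the path of nonlinear Tikhonov minimizers, an idea familiar from \cite{Ram},
and exploit convexity of a Lagrangian in the spirit of \cite{Pol}. For larger
source elements we construct an invariant region for pairs of consecutive
iterates.

Section \ref{sec:main} states and proves the theorem. Section \ref{sec:sharp}
shows that it is sharp and applies it to nonnegativity constraints.

\section{Constrained IRGNM under the Condition $rL\rho<1$}\label{sec:main}
\subsection{Formulation of the theorem}
Put $T:=F'[\xd]$. As in \cite{SBH}, we assume the error bounds
\begin{equation}\label{eq:noise}
\|g-g_\delta\|+\|F(\xd)-F_\delta(\xd)\|\le\delta,\qquad
\|T-F_\delta'[\xd]\|\le\delta',
\end{equation}
write $\db:=\max(\delta,\delta'^2)$, and impose the source condition
\begin{equation}\label{eq:source}
\xd=P_\C(x_0+T^*\omega),\qquad\|\omega\|\le\rho ,
\end{equation}
where $P_\C$ is the metric projection and $\rho>0$. We suppose that $F_\delta$
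is defined and Gateaux differentiable on the ball
$B:=\{x\in\X:\|x-\xd\|\le\gamma\}$ and that, for some $L>0$,
\begin{equation}\label{eq:lip}
\|F_\delta'[x]-F_\delta'[y]\|\le L\|x-y\|\qquad\text{for }x,y\in B .
\end{equation}
The smoothness of $\xd$ is measured by the approximation error of the
linearized problem,
\[
b(\alpha):=\|y_\alpha-\xd\|,\qquad
y_\alpha:=\argmin_{x\in\C}\big[\|T(x-\xd)\|^2+\alpha\|x-x_0\|^2\big].
\]
We call $\varphi:(0,\infty)\to(0,\infty)$ a \emph{rate function} if $\varphi$
is nondecreasing and $\varphi(\alpha)/\alpha$ is nonincreasing.

Given $\eta>0$, let $N$ be the first index with $\alpha_N<\eta\db$, and let
$N=\infty$ if $\db=0$. This is the stopping index of \cite{SBH}. We set
\[
\Psi_n:=\frac r{r-1}\Big(\frac{\delta}{2\sqrt{\alpha_n}}+2\rho\delta'\Big)
\]
and, for $\db>0$, select the iterate with index
\begin{equation}\label{eq:rule}
n_*:=\min\{n\le N:\ \|x_n-x_m\|\le4\Psi_m\text{ whenever }n<m\le N\}.
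\end{equation}
This rule involves neither $b$ nor $\varphi$. A quantity is called
\emph{independent of the noise} if it does not depend on
$F_\delta,g_\delta,\delta,\delta'$.

\begin{thm}\label{thm:main}
Assume \eqref{eq:op}, \eqref{eq:method}, \eqref{eq:noise}--\eqref{eq:lip} and
\begin{equation}\label{eq:small}
rL\rho<1,\qquad
\frac{10L\|x_0-\xd\|^2}{\rho(1-L\rho)}\le\alpha_0\le\frac{L\gamma^2}{100\rho}.
\end{equation}
Let $\eta$ be sufficiently large, depending only on $r,L,\rho$, and let
$\eta\db\le\alpha_0$. Then $\|x_n-\xd\|\le5\sqrt{\rho\alpha_n/L}$ for $n\le N$,
and the following holds for every rate function $\varphi$.
\begin{enumerate}
\item If $\db=0$, then $\|x_n-\xd\|=\bigO(\varphi(\alpha_n))$ if and only if
$b(\alpha_n)=\bigO(\varphi(\alpha_n))$.
\item If $b(\alpha_n)=\bigO(\varphi(\alpha_n))$, there is a constant $K$
independent of the noise such that
\begin{align}
\|x_n-\xd\|&\le K\varphi(\alpha_n)+\Psi_n&&\text{for }n\le N,\label{eq:split}\\
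\|x_{n_*}-\xd\|&\le K\inf_{0<\alpha\le\alpha_0}
\Big(\varphi(\alpha)+\frac\delta{\sqrt\alpha}+\delta'\Big)
&&\text{for }\db>0.\label{eq:oracle}
\end{align}
\item Without any assumption on $b$, we have $\|x_n-\xd\|=o(\sqrt{\alpha_n})$
if $\db=0$, and $\|x_{n_*}-\xd\|=o(\sqrt\delta)+\bigO(\delta')$ as $\db\to0$.
\end{enumerate}
If $\rho$ is sufficiently small, these assertions remain true when $F_\delta$
is defined only on $\C$ and \eqref{eq:lip} holds only for $x\in\C\cap B$ and
$y=\xd$.
\end{thm}

The last sentence covers the hypotheses of \cite[Theorem 2.1]{SBH}. Indeed,
\eqref{eq:source} gives $\|x_0-\xd\|\le\|T\|\rho$, so \eqref{eq:small} holds
for any given $\alpha_0$ once $\rho$ is small. If $F_\delta'$ is globally
Lipschitz continuous, the second part of \eqref{eq:small} only asks for a large
$\alpha_0$, and $x_0$ need not be close to $\xd$. For
$\varphi(\alpha)=\alpha^\nu$ with $\nu\in[\frac12,1]$, estimate
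\eqref{eq:oracle} becomes
\begin{equation}\label{eq:holder}
\|x_{n_*}-\xd\|=\bigO\big(\delta^{2\nu/(2\nu+1)}+\delta'\big).
\end{equation}

\subsection{Proof of the theorem}
We translate $\xd$ to $0$, divide $F,F_\delta,g,g_\delta$ by $L$, and divide
$\alpha_n$ by $L^2$. This multiplies $\omega$ and $\rho$ by $L$ and changes
neither $x_n$ nor $\Psi_n$. So we may assume
\[
\xd=0,\quad L=1,\quad r\rho<1,\quad 10\|x_0\|^2\le\rho(1-\rho)\alpha_0,\quad
5\sqrt{\rho\alpha_0}\le\gamma/2 .
\]
We keep the index $N$. Then
\begin{equation}\label{eq:zeta}
\db\le\zeta\alpha_n\qquad\text{for }n\le N+1,
\end{equation}
where $\zeta\in(0,1]$ can be made as small as we wish by increasing $\eta$.
The elements $\omega$ with $0=P_\C(x_0+T^*\omega)$ are those with
$\ip{x_0+T^*\omega}{\xi}\le0$ for all $\xi\in\C$. They form a closed convex
set, and from now on $\omega$ is its element of minimal norm.

Let $f:=F_\delta-g_\delta$, so that $\|f(0)\|\le\delta$, and put
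\[
\ell_x(\xi):=f(x)+f'[x](\xi-x),\qquad R(x):=f(0)-\ell_x(0).
\]
By \eqref{eq:lip}, $\|f(\xi)-\ell_x(\xi)\|\le\frac12\|\xi-x\|^2$. Hence
$\|R(x)\|\le\frac12\|x\|^2$ and
\begin{equation}\label{eq:taylor}
\|(\ell_x-\ell_y)(\xi)\|\le\tfrac12\|\xi-x\|^2+\tfrac12\|\xi-y\|^2
\qquad\text{for }x,y,\xi\in B.
\end{equation}
For $x\in\C\cap B$ we call $(x,x^+,p)$ an \emph{$\alpha$-step} if
\[
x^+=P_\C(x_0+f'[x]^*p),\qquad \ell_x(x^+)=-\alpha p .
\]
The optimality condition for \eqref{eq:step} says that $(x_n,x_{n+1},p_n)$ is
an $\alpha_n$-step, where $p_n:=-\ell_{x_n}(x_{n+1})/\alpha_n$. We compare
steps by means of the standard inequality
\begin{equation}\label{eq:firm}
\|P_\C\xi-P_\C\xi'\|^2\le\ip{\xi-\xi'}{P_\C\xi-P_\C\xi'}.
\end{equation}

\begin{lem}\label{lem:step}
Every $\alpha$-step satisfies
\begin{equation}\label{eq:basic}
\|x^+\|^2+\alpha\ip{p-\omega}{p}\le\ip p{R(x)}
+\ip{\omega}{(\ell_x-\ell_0)(x^+)}+\delta\|p-\omega\|+\delta'\|x^+\|.
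\end{equation}
If $\|x\|^2\le4\alpha$ and $\db\le\alpha$, then $\|p\|$ and
$\|x^+\|/\sqrt\alpha$ are bounded by an absolute constant. For such steps and
each $\varepsilon>0$ we have $\ip{p-\omega}\omega\ge-\varepsilon$ whenever
$\alpha$ is below a threshold independent of the noise.
\end{lem}
\begin{proof}
By \eqref{eq:firm} and $\|\omega\|\le1$,
\[
\|x^+\|^2\le\ip p{f'[x]x^+}-\ip\omega{f'[0]x^+}+\delta'\|x^+\|.
\]
Inserting $f'[x]x^+=-\alpha p+R(x)-f(0)$ and
$f'[0]x^+=-\alpha p-(\ell_x-\ell_0)(x^+)-f(0)$ gives \eqref{eq:basic}. Since
$(\ell_x-\ell_0)(x^+)=(f'[x]-f'[0])x^+-R(x)$, the right hand side of
\eqref{eq:basic} is at most $3\alpha\|p-\omega\|+3\sqrt\alpha\|x^+\|$ under the
additional assumptions. This proves the bounds.

If the last claim failed, there would be a sequence of such steps with
$\alpha\to0$, $\ip{p-\omega}\omega<-\varepsilon$ and
$p\rightharpoonup p_\infty$. Along it $x^+\to0$ and $f'[x]\to T$ in norm.
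Passing to the limit in $\ip{x_0+f'[x]^*p-x^+}{\xi-x^+}\le0$ gives
$\ip{x_0+T^*p_\infty}\xi\le0$ for all $\xi\in\C$. Minimality of $\omega$ now
implies $\ip{p_\infty-\omega}\omega\ge0$, a contradiction.
\end{proof}

The next lemma compares one step with the linearized problem.

\begin{lem}\label{lem:local}
We have $b(\alpha)\le\rho\sqrt\alpha/2$, and $b(\alpha)=o(\sqrt\alpha)$ as
$\alpha\to0$. Every $\alpha$-step satisfies
\begin{equation}\label{eq:local}
\|x^+-y_\alpha\|\le\Big(\rho+\frac{b(\alpha)}{2\sqrt\alpha}\Big)(\|x\|+\delta')
+\frac{\|R(x)\|+\delta}{2\sqrt\alpha}.
\end{equation}
\end{lem}
\begin{proof}
With $\omega_\alpha:=-Ty_\alpha/\alpha$, the triple
$(0,y_\alpha,\omega_\alpha)$ is an $\alpha$-step for the noise free linear map
$f=T$. So \eqref{eq:basic} gives
$b(\alpha)^2\le-\alpha\ip{\omega_\alpha-\omega}{\omega_\alpha}$. This implies
$\|\omega_\alpha\|\le\rho$, $b(\alpha)^2\le\alpha\rho^2/4$ and, by Lemma
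\ref{lem:step}, $b(\alpha)^2=o(\alpha)$.

Put $k:=x^+-y_\alpha$, $S:=f'[x]-T$ and $\xi:=R(x)-f(0)-Sy_\alpha$. Then
$f'[x]k=\xi-\alpha(p-\omega_\alpha)$, and \eqref{eq:firm} yields
\[
\|k\|^2\le\ip{p-\omega_\alpha}{f'[x]k}+\ip{\omega_\alpha}{Sk}
\le\frac{\|\xi\|^2}{4\alpha}+\rho\|S\|\|k\|.
\]
Thus $\|k\|\le\rho\|S\|+\|\xi\|/(2\sqrt\alpha)$, and $\|S\|\le\|x\|+\delta'$.
\end{proof}

The factor multiplying $\|x\|$ in \eqref{eq:local} is close to $\rho$ once
$\alpha$ and $\|x\|/\sqrt\alpha$ are small. Our main task is therefore to prove
the following statement.
\begin{quote}
(P)\quad For each $\varepsilon>0$ there are a $\zeta>0$ depending only on
$r,\rho,\varepsilon$ and an $n_0$ independent of the noise such that
\eqref{eq:zeta} implies $\|x_n\|<5\sqrt{\rho\alpha_n}$ for $n\le N$ and
$\|x_n\|\le\varepsilon\sqrt{\alpha_n}$ for $n_0\le n\le N$.
\end{quote}
In proving (P) we replace $\C$ by $\{x\in\C:\|x\|\le\gamma/2\}$, which does not
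affect $\omega$. The first bound in (P) shows that the added constraint is
inactive. By convexity, the iterates up to index $N$ are then those of the
original method.

\begin{prop}\label{prop:path}
Statement {\rm(P)} holds if $\|\omega\|\le0.83$.
\end{prop}
\begin{proof}
Let $\rho_0:=\min(\rho,0.83)$. Fix $\sigma>\rho_0$ so close to $\rho_0$ that,
with $\kappa:=1-\sigma$,
\[
\sigma\le\min(5/6,\ 1/r,\ 1.2\rho),\qquad\sigma\kappa\ge\tfrac23\rho(1-\rho).
\]

\emph{Step 1: a path of fixed points.} For $n\le N$ consider
\[
\mathcal L_n(z,q):=\tfrac12\|z-x_0\|^2-\ip q{f(z)}-\tfrac{\alpha_n}2\|q\|^2,
\qquad z\in\C,\quad\|q\|\le\sigma .
\]
This function is continuous and concave in $q$. It is convex in $z$ by
\eqref{eq:lip}. Since both variables range over bounded closed convex sets, it
has a saddle point $(z_n,q_n)$ \cite[Chapter VI, Proposition 2.1]{ET}. The
optimality conditions say that $(z_n,z_n,q_n)$ is an $\alpha$-step for some
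$\alpha\ge\alpha_n$, with $\alpha=\alpha_n$ if $\|q_n\|<\sigma$. The right hand
side of \eqref{eq:basic} is at most
$\frac56\|z_n\|^2+2\delta+\delta'\|z_n\|$, so
\[
\tfrac1{12}\|z_n\|^2+\alpha\ip{q_n-\omega}{q_n}\le2\delta+3\delta'^2
\le5\zeta\alpha_n .
\]
If $5\zeta<\sigma(\sigma-\rho_0)$, this excludes $\|q_n\|=\sigma$. Hence
$\alpha=\alpha_n$. For small $\zeta$ it also gives the first of the bounds
\begin{equation}\label{eq:z}
\|z_n\|\le1.6\sqrt{\sigma\alpha_n},\qquad
\|z_n\|^2\le(12\varepsilon'+60\zeta)\alpha_n .
\end{equation}
By Lemma \ref{lem:step}, the second holds for any $\varepsilon'>0$ from an
index on which is independent of the noise.

\emph{Step 2: the length of the path.} Put $a_n:=\|q_n\|$ and
$\bar a:=(a_n+a_{n+1})/2$. By \eqref{eq:firm} and Taylor's formula,
\begin{align*}
(1-\bar a)\|z_{n+1}-z_n\|^2&\le\ip{q_{n+1}-q_n}{f(z_{n+1})-f(z_n)}\\
&=\tfrac{\alpha_n-\alpha_{n+1}}2(a_{n+1}^2-a_n^2)
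-\tfrac{\alpha_n+\alpha_{n+1}}2\|q_{n+1}-q_n\|^2 .
\end{align*}
It follows that $a_{n+1}\ge a_n$. Define
\[
j_n:=\frac{\|z_{n+1}-z_n\|}{\sqrt{\alpha_{n+1}}},\qquad
I_n:=\kappa\int_{a_n}^\sigma\frac{s\,ds}{1-s}\le\frac{\sigma^2-a_n^2}2 .
\]
As $\alpha_n-\alpha_{n+1}\le\kappa\alpha_{n+1}/\sigma$ and $s/(1-s)$ is convex,
we obtain
\begin{equation}\label{eq:drift}
\sigma j_n^2\le\kappa\frac{\bar a}{1-\bar a}(a_{n+1}-a_n)\le I_n-I_{n+1}.
\end{equation}

\emph{Step 3: the distance to the path.} Let
$d_n:=\|x_n-z_n\|/\sqrt{\alpha_n}$ and $k:=x_{n+1}-z_n$. We have
$f'[x_n]k=f(z_n)-\ell_{x_n}(z_n)-\alpha_n(p_n-q_n)$, so \eqref{eq:firm} gives
\[
\|k\|^2\le\ip{p_n-q_n}{f'[x_n]k}+\ip{q_n}{(f'[x_n]-f'[z_n])k}
\le\tfrac1{16}\alpha_nd_n^4+a_nd_n\sqrt{\alpha_n}\|k\|.
\]
Thus $\|k\|^2\le\alpha_nd_n^2(a_n^2+d_n^2/8)$, and
\begin{equation}\label{eq:track}
d_{n+1}\le c_nd_n+j_n,\qquad c_n:=\sqrt{(a_n^2+d_n^2/8)/\sigma}.
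\end{equation}
The function $\Gamma(t):=(e^{2t}-1-2t)/32$ is increasing and convex on
$[0,\infty)$ and satisfies $\Gamma'(t)=2\Gamma(t)+t/8$. With
$t_n:=\Gamma^{-1}(I_n)$ we claim that
\begin{equation}\label{eq:inv1}
d_n^2+t_n\le7.9\,\sigma\kappa\qquad\text{for }n\le N.
\end{equation}

From $\mathcal L_0(z_0,q_0)\le\mathcal L_0(0,q_0)$ we get
$\|z_0-x_0\|^2\le\|x_0\|^2+\delta^2/\alpha_0$. So $d_0^2\le0.2\,\sigma\kappa$
for small $\zeta$. Moreover, $t_0\le7.7\,\sigma\kappa$ follows from
\[
\frac{-\ln(1-\sigma)-\sigma}{\sigma^2}\le7.41\,\kappa\,J(15.4\,\sigma\kappa),
\qquad J(s):=\frac{e^s-1-s}{s^2}.
\]
To check this inequality, note that its left hand side increases with $\sigma$
and is below $1.39$ at $\sigma=5/6$. The function $J$ increases as well. So the
right hand side is at least $7.41\,J(2.13)/6>1.43$ for
$\frac16\le\sigma\le\frac56$, and at least $7.41\cdot\frac56\cdot\frac12$ for
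$\sigma\le\frac16$. This proves \eqref{eq:inv1} for $n=0$.

If \eqref{eq:inv1} holds for some $n<N$, then
\begin{equation}\label{eq:gap}
\sigma(1-c_n^2)=\sigma^2-a_n^2+\sigma\kappa-\frac{d_n^2}8
\ge\Gamma'(t_n)+\frac{\sigma\kappa}{80}.
\end{equation}
By \eqref{eq:drift} and convexity, $\sigma j_n^2\le\Gamma'(t_n)(t_n-t_{n+1})$.
Applying the Cauchy-Schwarz inequality to \eqref{eq:track}, we find
\[
d_{n+1}^2\le d_n^2+\frac{j_n^2}{1-c_n^2}\le d_n^2+t_n-t_{n+1},
\]
which completes the induction.

Now \eqref{eq:z} and \eqref{eq:inv1} give
$\|x_n\|\le(1.6+\sqrt8)\sqrt{\sigma\alpha_n}<5\sqrt{\rho\alpha_n}$. By
\eqref{eq:gap} we have $c_n^2\le1-\kappa/80$, and by \eqref{eq:z} we have
$j_n\le(1+\sqrt r)\sqrt{12\varepsilon'+60\zeta}$ for large $n$. Iterating
\eqref{eq:track} with small $\varepsilon'$ and $\zeta$ yields the second bound
in (P).
\end{proof}

It remains to treat $\|\omega\|>0.83$. In this case we set
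\[
\sigma:=\|\omega\|,\qquad\kappa:=1-\sigma\in[1-\rho,\,0.17],\qquad
\lambda:=\sqrt\kappa\le0.413,
\]
and note that $\alpha_{n+1}\ge\sigma\alpha_n$. The iterates may now oscillate
with very little damping, so we average over two steps. With
$\bar\alpha_n:=(\alpha_n+\alpha_{n+1})/2$ define
\[
E_n:=\frac{\|x_n\|^2+\|x_{n+1}\|^2}{4\sigma\bar\alpha_n},\qquad
V_n:=\frac{\|x_{n+1}-x_n\|^2}{\bar\alpha_n}.
\]
For a fixed $n<N$ we abbreviate
\[
p:=\tfrac12(p_n+p_{n+1}),\quad\Delta:=p_{n+1}-p_n,\quad
P:=\|p\|,\quad D:=\|\Delta\|,\quad\pi_n:=P/\sigma-1 .
\]
We also need the nondecreasing affine function
\begin{align*}
W(u)&:=2E_n(1+\pi_n)+u(1+\pi_n)^2-2\pi_n-\pi_n^2\\
&\phantom{:}=2E_n+u-2\pi_n(1-E_n-u)-(1-u)\pi_n^2 .
\end{align*}

\begin{lem}\label{lem:two}
Let $\beta\in[\lambda,1]$, $\tau\in[0,1]$, $M:=1/(\lambda\beta)$ and $u:=MV_n$.
Suppose that
\begin{equation}\label{eq:hyp}
E_n+u\le1,\qquad u\le\tau\beta,\qquad\beta(2E_n+u)\le\tau .
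\end{equation}
Then, for some $k\in[0,(1-\tau)/\beta]$ and an absolute constant $C$,
\begin{equation}\label{eq:two}
\begin{split}
(1+\kappa)(2E_{n+1}+MV_{n+1})\le{}&W(u)+\tau\kappa\,c(\beta)+C\sqrt\zeta\\
&+\sigma^{-2}\big(k\ip\Delta p-\tfrac38(1-u)D^2\big).
\end{split}
\end{equation}
Here $c(\beta):=1.85-\beta$ for $\beta>\lambda$, and $c(\lambda):=1.6-\lambda$.
\end{lem}
\begin{proof}
Dividing $\X$-variables by $\sqrt{\bar\alpha_n}$, and $f$ and the parameters by
$\bar\alpha_n$, preserves $L$, $\omega$ and the $p_j$. So we may assume
$\bar\alpha_n=1$. Then $h:=\alpha_n-\alpha_{n+1}\le2\kappa/1.83$. Write
$(x,y,z):=(x_n,x_{n+1},x_{n+2})$ and
\begin{gather*}
v:=y-x,\quad w:=z-y,\quad V:=\|v\|^2,\quad V^+:=\|w\|^2,\quad
Q:=\|p-\omega\|,\\
X:=\tfrac12(\|x\|^2+\|y\|^2)=2\sigma E_n,\qquad
X^+:=\tfrac12(\|y\|^2+\|z\|^2).
\end{gather*}
Let $e$ be a unit vector with $p=Pe$, and put
\begin{gather*}
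A:=f'[y]-f'[x],\qquad m:=f(y)-\ell_x(y),\qquad a:=A^*e,\\
\Lambda:=V-\|a\|^2,\qquad\mu:=\ip em+V/2 .
\end{gather*}
Then $\|A\|^2\le V$, $\|m\|\le V/2$ and $0\le\Lambda\le V$. Since $x,y,z$ have
norm at most $\gamma/2$, all points at which we use \eqref{eq:taylor} lie
in $B$.

\emph{Step 1: the errors.} We add the inequalities \eqref{eq:basic} for the
steps $n$ and $n+1$. As $E_n\le1$, we have
$\|x\|^2+\|y\|^2\le4\alpha_{n+1}$. So by Lemma \ref{lem:step} the noise terms
add up to at most $C\sqrt\zeta$. The left hand sides add up to
\[
2X^++P^2-\sigma^2+Q^2+\tfrac12D^2-\tfrac h2\ip\Delta{2p-\omega}.
\]
By \eqref{eq:taylor}, the terms paired with $\omega$ on the right add up to
\[
\ip\omega{2(\ell_y-\ell_0)(\tfrac{y+z}2)-m}\le\sigma X^+-\ip pm+\tfrac12QV .
\]
The remaining terms are $\ip p{R(x)+R(y)}+\frac12\ip\Delta{R(y)-R(x)}$. We have
$R(y)-R(x)=Ay-m$. Using this identity on ever finer partitions of the segment
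$[x,y]$ gives
\[
\|R(y)-R(x)\|\le\|v\|\int_0^1\|x+sv\|\,ds\le\sqrt{VX}.
\]
Next, apply \eqref{eq:taylor} to
$R(x)+R(y)-At=(\ell_0-\ell_x)(-t)+(\ell_0-\ell_y)(t)$ with $t=(v-a)/4$:
\[
\ip e{R(x)+R(y)}\le X+2\|t\|^2-\ip{v-a}t=X-\tfrac18\|v-a\|^2 .
\]
Applying it to $m-At=(\ell_y-\ell_x)(y-t)$ with $t=(v+a)/2$ gives
$\mu\ge\frac14\|v+a\|^2$. Therefore
$\|v-a\|^2=4V-2\Lambda-\|v+a\|^2\ge4V-2\Lambda-4\mu$, and
\[
\ip e{R(x)+R(y)-m}\le X+\tfrac14\Lambda-\tfrac12\mu .
\]
Collecting terms and using
$\frac h2\ip\Delta{p-\omega}\le\frac18D^2+\frac{h^2}2Q^2$ with
$h^2/2\le0.02$, we arrive at
\begin{equation}\label{eq:A}
\begin{split}
(1+\kappa)X^+\le{}&PX-P^2+\sigma^2-0.98\,Q^2-\tfrac38D^2+\tfrac h2\ip\Delta p\\
&+\tfrac14P\Lambda-\tfrac12P\mu+\tfrac12QV+\tfrac12D\sqrt{VX}+C\sqrt\zeta .
\end{split}
\end{equation}

\emph{Step 2: the increments.} By \eqref{eq:firm},
$V^+\le\ip\Delta{f'[y]w}+\ip{A^*p_n}w$. Since $f'[y]w=hp-\Delta-m$, it follows
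that
\[
V^+\le\|A^*p_n\|^2+2\ip\Delta{hp-\Delta-m}.
\]
The quadratic form $Z(\xi):=V\|\xi\|^2-\|A^*\xi\|^2$ is nonnegative, and
$p=p_n+\Delta/2$. Hence
\[
P^2\Lambda=Z(p)\le3Z(p_n)+\tfrac32Z(\Delta/2)\le3Z(p_n)+\tfrac38VD^2 .
\]
Together with $\|p_n\|^2=P^2-\ip\Delta p+D^2/4$ this gives
\begin{equation}\label{eq:B}
V^+\le P^2V-\tfrac13P^2\Lambda-(2-\tfrac38V)D^2+\ip\Delta{(2h-V)p-2m}.
\end{equation}

\emph{Step 3: combination.} Put $\tilde h:=2h+h/(2M)$. Then
$\tilde h\le2.42\,\kappa\le\lambda$, so $k:=(1-\tau)M\tilde h$ lies in the
stated interval. Adding $M$ times \eqref{eq:B} to \eqref{eq:A} yields
\begin{equation}\label{eq:sum}
(1+\kappa)X^++MV^+\le\sigma^2W(u)+k\ip\Delta p-\tfrac38(1-u)D^2
+C\sqrt\zeta+S_1+S_2,
\end{equation}
where
\begin{align*}
S_1&:=-0.98\,Q^2+\tfrac12QV+\big(\tfrac14P-\tfrac13MP^2\big)\Lambda,\\
S_2&:=-2MD^2-\tfrac12P\mu+\tfrac12D\sqrt{VX}
+M\ip\Delta{(\tau\tilde h-V)p-2m}.
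\end{align*}
The last term of $S_1$ is at most $3/(64M^2)<0.008$. It is positive only if
$P<3/(4M)<0.31$, and then $Q>0.52$. Thus
\[
S_1\le-0.95\,Q^2+\tfrac12QV .
\]
To bound $S_2$, put $\chi:=\tau\tilde hP+V(1-P)$. From $\|m\|\le V/2$ and
$\mu\ge0$ we get
\[
\|(\tau\tilde h-V)p-2m\|^2\le\chi^2-4(\tau\tilde h-V)P\mu\le\chi^2+4VP\mu .
\]
Let $\theta:=\max(u,7/8)$. We use Young's inequality twice, spending
$2\theta MD^2$ on the last term of $S_2$ and $2(1-\theta)MD^2$ on the third.
(If $\theta=1$, then $X=0$ and the third term is absent.) This gives
\[
S_2\le\frac{M\chi^2}{8\theta}+\Big(\frac u\theta-1\Big)\frac{P\mu}2
+\frac{\sigma\kappa}{16}\cdot\frac{\beta^2uE_n}{1-\theta}
\le\frac{M\chi^2}7+\frac{\sigma\kappa\tau}{16}.
\]
The last inequality uses \eqref{eq:hyp}. If $\theta=7/8$, then
$8\beta^2uE_n\le\beta^2(2E_n+u)^2\le\tau$. If $\theta=u$, then
$E_n\le1-\theta$ and $u\le\tau$.

\emph{Step 4: the constants.} We show that
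$S_1+S_2\le\sigma^2\tau\kappa\,c(\beta)$. This is clear if $\tau=0$, since then
$V=\chi=0$. Otherwise write $Q=\tau\sigma\lambda s$. We have
$V\le\tau\lambda\beta^2$, $|\tau\tilde h-V|\le\lambda$, $|P-\sigma|\le Q$ and
$\lambda/\sigma\le\frac12$. Hence
\[
|\chi|=\big|\tau\tilde h\sigma+\kappa V+(\tau\tilde h-V)(P-\sigma)\big|
\le\tau\sigma\kappa\big(2.42+\tfrac12\beta^2+s\big).
\]
Consequently $S_1+S_2\le\sigma^2\kappa\,(\tau^2\Xi(\beta,s)+0.076\,\tau)$, where
\[
\Xi(\beta,s):=\frac\lambda{7\beta}\big(2.42+\tfrac12\beta^2+s\big)^2
+0.61\beta^2s-0.95s^2 .
\]
Maximizing a quadratic in $s$ at each endpoint of $[\lambda,1]$, we find
\begin{align*}
\Xi(1,s)&\le0.059(2.92+s)^2+0.61s-0.95s^2\le0.76,\\
\Xi(\lambda,s)&\le\tfrac17(2.505+s)^2+0.104s-0.95s^2\le1.11 .
\end{align*}
Now $0.76+0.076\le0.85$ and $1.11+0.076\le1.6-\lambda$. For $s\ge0$ the
function $\Xi$ is convex in $\beta$, so $\Xi+0.076\le c(\beta)$ on
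$[\lambda,1]$. This proves the claim.

Finally, $\bar\alpha_{n+1}\ge\sigma$ gives $X^+\ge2\sigma^2E_{n+1}$ and
$V^+\ge\sigma V_{n+1}\ge\sigma^2(1+\kappa)V_{n+1}$. Dividing \eqref{eq:sum} by
$\sigma^2$ yields \eqref{eq:two}.
\end{proof}

\begin{prop}\label{prop:pairs}
Statement {\rm(P)} holds if $\|\omega\|>0.83$.
\end{prop}
\begin{proof}
For $\beta\in[\lambda,1]$ consider the triangle
\[
\Tri_\beta:=\Big\{(E,V)\in[0,\infty)^2:\
2E+\frac V{\lambda\beta}\le2-\beta\Big\}.
\]
With $G:=1-E$, its defining inequality reads $V\le\lambda\beta(2G-\beta)$. The
right hand side is largest at $\beta=\max(G,\lambda)$.

\emph{Step 1: the union of the triangles is invariant.} Strong convexity of the
functional in \eqref{eq:step}, tested with $x=0$, gives for small $\zeta$
\[
\|x_1-x_0\|^2+\|x_1\|^2\le\|x_0\|^2
+\frac{(\frac12\|x_0\|^2+\delta)^2}{\alpha_0}\le\frac{\kappa\alpha_0}5 .
\]
Here we used $\|x_0\|^2\le\kappa\alpha_0/10$. Hence
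$2E_0+V_0/\lambda\le0.3\,\kappa\alpha_0/(\lambda\bar\alpha_0)\le1$, that is,
$(E_0,V_0)\in\Tri_1$.

Suppose that $(E_n,V_n)$ lies in one of the triangles and $n<N$. Put $G:=1-E_n$
and $\beta:=\max(G,\lambda)$. Then $(E_n,V_n)\in\Tri_\beta$, so
\[
u\le\bar u:=2G-\beta\le G\le\beta ,\qquad
\beta(2E_n+u)\le\beta(2-\beta)\le1 .
\]
Thus \eqref{eq:hyp} holds with $\tau=1$, and $k=0$. If $\beta=G$, then
$W(u)\le W(\bar u)\le2-\beta$. If $\beta=\lambda>G$, maximizing over $\pi_n$
gives
\[
W(u)\le W(\bar u)\le2-\beta+\frac{(\lambda-\bar u)^2}{4(1-\bar u)}
\le2-\beta+\frac\kappa4 .
\]
In both cases \eqref{eq:two} yields
\begin{equation}\label{eq:inv2}
(1+\kappa)(2E_{n+1}+MV_{n+1})\le(1+\kappa)(2-\beta)-0.15\,\kappa+C\sqrt\zeta .
\end{equation}
So $(E_{n+1},V_{n+1})\in\Tri_\beta$ if $\zeta$ is small. By induction
$E_n\le1$, and hence $\|x_n\|^2\le4\rho\alpha_n$, for all $n\le N$.

\emph{Step 2: return to $\Tri_1$.} Let $\varepsilon'>0$. By Lemma
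\ref{lem:step}, $\ip{p_j-\omega}\omega\ge-\varepsilon'$ from an index on which
is independent of the noise. For these indices
\begin{equation}\label{eq:late}
\pi_n\ge-1.5\,\varepsilon',\qquad\|p_n\|^2\ge\sigma^2-2\varepsilon' .
\end{equation}
Let $(E_n,V_n)\in\Tri_\beta$. After increasing $\beta$ we may assume
$\beta\ge G$. As before, \eqref{eq:hyp} holds with $\tau=1$, and now
$W(\bar u)\le2-\beta+3\varepsilon'$. So \eqref{eq:inv2} holds with an extra
term $3\varepsilon'$. For small $\varepsilon'$ and $\zeta$ this implies
$(E_{n+1},V_{n+1})\in\Tri_{\min(1,\,\beta+\kappa/10)}$. After at most
$\lceil10/\kappa\rceil$ steps the pairs therefore lie in $\Tri_1$, and they
stay there.

\emph{Step 3: decay.} Now $\tau_n:=2E_n+V_n/\lambda\le1$, so Lemma
\ref{lem:two} applies with $\beta=1$ and $\tau=\tau_n$. In this case
$k\le1-\tau_n\le1-E_n-u$. By \eqref{eq:late},
\[
\ip\Delta p=P^2+\tfrac14D^2-\|p_n\|^2
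\le\sigma^2(2\pi_n+\pi_n^2)+\tfrac14D^2+2\varepsilon' .
\]
The sum of $W(u)$ and the last term of \eqref{eq:two} is thus at most
\[
\tau_n-2\pi_n(1-E_n-u-k)-(1-u-k)\pi_n^2+3\varepsilon'\le\tau_n+6\varepsilon' .
\]
We conclude that
\[
(1+\kappa)\tau_{n+1}\le(1+0.85\,\kappa)\tau_n+6\varepsilon'+C\sqrt\zeta .
\]
Since $\kappa\ge1-\rho$ and $\|x_n\|^2\le2\tau_n\alpha_n$, iterating this
inequality with small $\varepsilon'$ and $\zeta$ proves (P).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:path} and \ref{prop:pairs} establish (P), and with it
the first assertion. Let $\vartheta:=(\rho+1/r)/2$, and choose $\eta$ so that
(P) applies with $\varepsilon=\vartheta-\rho$. After increasing $n_0$, Lemma
\ref{lem:local} gives
\begin{equation}\label{eq:rec}
\|x_{n+1}-y_{\alpha_n}\|\le\vartheta\|x_n\|+\frac{r-1}r\,\Psi_n
\qquad\text{for }n_0\le n<N.
\end{equation}

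Suppose that $b(\alpha_n)\le K_0\varphi(\alpha_n)$ for all $n$. Choose
$K\ge rK_0/(1-r\vartheta)$ such that
$K\varphi(\alpha_n)\ge5\sqrt{\rho\alpha_n}$ for $n\le n_0$. Then
\eqref{eq:split} holds for $n\le n_0$. It follows for larger $n$ by induction,
because $\varphi(\alpha_n)\le r\varphi(\alpha_{n+1})$ and hence
\[
\|x_{n+1}\|\le(K_0+\vartheta K)\varphi(\alpha_n)
+\Big(\vartheta+\frac{r-1}r\Big)\Psi_n\le K\varphi(\alpha_{n+1})+\Psi_{n+1}.
\]
For $\db=0$ this is one implication of part 1. The other follows from
\eqref{eq:rec}, which gives $b(\alpha_n)\le\|x_{n+1}\|+\|x_n\|$.

For \eqref{eq:oracle} we use the usual balancing argument. Put
$\Phi_n:=K\varphi(\alpha_n)$. Let $j$ be the first index with
$\Phi_j\le\Psi_j$, or $j=N$ if there is no such index up to $N$. By
\eqref{eq:split}, $j$ is admissible in \eqref{eq:rule}. So $n_*\le j$ and
$\|x_{n_*}\|\le\Phi_j+5\Psi_j$. Since $\Phi_n$ is nonincreasing and
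$\Psi_n\le\Psi_{n+1}\le\sqrt r\,\Psi_n$, this implies
\[
\|x_{n_*}\|\le6\sqrt r\,\min_{n\le N}(\Phi_n+\Psi_n).
\]
By Lemma \ref{lem:local} we may replace $\varphi(\alpha)$ throughout by the
rate function $\min(\varphi(\alpha),\sqrt\alpha)$. Given
$\alpha\in[\alpha_N,\alpha_0]$, take $n\le N$ with
$\alpha_n\le\alpha\le r\alpha_n$. Given $\alpha<\alpha_N$, take $n=N$ and note
that $\sqrt{\alpha_N}=\bigO(\delta/\sqrt{\alpha_N}+\delta')$ by the definition
of $N$. In both cases $\Phi_n+\Psi_n$ is at most a constant times
$\varphi(\alpha)+\delta/\sqrt\alpha+\delta'$. This proves part 2.

For part 3 we use the rate function
$\varphi(\alpha):=\alpha+\sup_nb(\alpha_n)\min(1,\alpha/\alpha_n)$. It satisfies
$b(\alpha_n)\le\varphi(\alpha_n)$, and $\varphi(\alpha)=o(\sqrt\alpha)$ by
Lemma \ref{lem:local}. Apply \eqref{eq:split}, and apply \eqref{eq:oracle} with
$\alpha=t\delta$ for arbitrarily large fixed $t$ (with $\alpha\to0$ if
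$\delta=0$).

Finally, suppose that \eqref{eq:lip} holds only for $x\in\C\cap B$ and $y=0$.
Then $\|R(x)\|\le\frac32\|x\|^2$, and Lemma \ref{lem:local} holds with the same
proof. For small $\rho$ we have $\|x_0\|\le\|T\|\rho\le\sqrt{\rho\alpha_0}$. If
$\|x_n\|\le\sqrt{\rho\alpha_n}$ and $\rho,\zeta$ are small, \eqref{eq:local}
gives $\|x_{n+1}\|\le3\rho\sqrt{\alpha_n}\le\sqrt{\rho\alpha_{n+1}}$. Hence
\eqref{eq:rec} holds with $n_0=0$ and
$\vartheta=\frac54\rho+\frac34\sqrt\rho<1/r$. The rest of the proof is
unchanged.
\end{proof}

\section{Sharpness and application to nonnegativity constraints}
\label{sec:sharp}
\subsection{Necessity of the smallness condition}
We return to the original scaling. In the following examples the data are exact
and \eqref{eq:lip} holds on all of $\X$, so $\gamma$ is arbitrary.

\begin{prop}\label{prop:sharp}
Let $r>1$ and $L,\rho>0$.
\begin{enumerate}
\item If $rL\rho\ge1$, there is a problem satisfying \eqref{eq:source} and
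\eqref{eq:lip} with $b(\alpha)\le\rho\alpha$ such that
$\|x_n-\xd\|/\alpha_n$ is unbounded for $\alpha_n=\alpha_0r^{-n}$ and every
$\alpha_0>0$.
\item If $L\rho\ge1$, there is a problem satisfying \eqref{eq:source} and
\eqref{eq:lip}, with $F$ injective on $\C$, such that $x_n\not\to\xd$ for every
choice of $(\alpha_n)$.
\end{enumerate}
\end{prop}
\begin{proof}
1. Let $\C=\X=\ell^2(\mathbb N_0)$, $\Y=\mathbb R$, $\xd=0$ and
\[
F(x):=x^{(0)}+\frac L2\sum_{k\ge0}x^{(k)}x^{(k+1)} .
\]
The gradient of $F$ is $e_0+LHx$, where $H$ is the mean of the left and right
shifts. As $\|H\|\le1$, condition \eqref{eq:lip} holds. With
$\omega:=1/(rL)\le\rho$ and $x_0:=-\omega e_0$, condition \eqref{eq:source}
holds and $b(\alpha)=\omega\alpha/(1+\alpha)$.

Suppose that $\xi_n:=x_n/\alpha_n$ is bounded. The optimality conditions give
\[
x_{n+1}=(p_n-\omega)e_0+p_nLHx_n,\qquad
x_{n+1}^{(0)}=-\alpha_np_n+\bigO(\alpha_n^2).
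\]
Hence $p_n\to\omega$, $\xi_n^{(0)}\to-1/L$, and
$\xi_{n+1}^{(k)}-(H\xi_n)^{(k)}\to0$ for $k\ge1$. A weak cluster point
$\xi\in\ell^2$ of the Ces\`aro means of $(\xi_n)$ therefore satisfies
$\xi^{(0)}=-1/L$ and $2\xi^{(k)}=\xi^{(k-1)}+\xi^{(k+1)}$ for $k\ge1$. This is
impossible, since a nonzero arithmetic progression is not square summable.

2. Take $\X=\Y=\mathbb R$, $\C=[0,\infty)$, $F(x)=Lx^2/2$, $x_0=0$ and
$\xd=a>0$. Then \eqref{eq:source} holds with $\omega=1/L$, but $x_n=0$ for
all $n$.
\end{proof}

So for every $r>1$ the bound $L\rho<1/r$ in Theorem \ref{thm:main} cannot be
weakened, not even to $L\rho\le1/r$. If one asks only for the slowest rate
$\bigO(\sqrt{\alpha_n})$, our results place the critical value of $L\rho$ in
$[1/r,1]$. We have not determined that value for fixed $r$.

The range $\nu\in[\frac12,1]$ cannot be enlarged either. In the second example
$\xd-x_0=(T^*T)^\nu w$ with $w=L^{-2\nu}a^{1-2\nu}$. For $\nu<\frac12$ this
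element is arbitrarily small when $a$ is small. So under \eqref{eq:lip} alone,
no bound on $w$ in terms of $r$ and $L$ ensures convergence. At the other end,
let $x_0\ne\xd$. Then the minimal source element $\omega$ is nonzero, and Lemma
\ref{lem:step} gives
$\|T\|b(\alpha)\ge\alpha\|\omega_\alpha\|\ge\alpha(\|\omega\|-o(1))$. By
\eqref{eq:rec}, the error for exact data is not $o(\alpha_n)$.

The term $\delta'$ in \eqref{eq:oracle} is unavoidable for any method. Take
$\C=\mathbb R^2$, $x_0=(-\rho,0)$, $g_\delta=0$ and $F_\delta(s,t)=s+\delta't$.
With $\delta=0$, these data are compatible both with $F(s,t)=s$ and with
$F=F_\delta$. The two solutions satisfying \eqref{eq:source} have distance
$\rho\delta'/\sqrt{1+\delta'^2}$.

\subsection{Higher order rates under nonnegativity constraints}
Theorem \ref{thm:main} transfers bounds for linear constrained Tikhonov
regularization, such as those in \cite{Neu}, to the IRGNM. A convenient bound
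of the type used in \cite{Gra,SH} is obtained as follows. For any $\omega$ as
in \eqref{eq:source}, put $q:=\xd-x_0-T^*\omega$. Up to an additive constant
and the factor $\alpha$, the functional defining $y_\alpha$ is the expression
in brackets below. Its three terms are nonnegative on $\C$, so
\begin{equation}\label{eq:bias}
b(\alpha)^2\le\min_{x\in\C}\Big[\frac1\alpha\|T(x-\xd)+\alpha\omega\|^2
+\|x-\xd\|^2+2\ip q{x-\xd}\Big].
\end{equation}

In the 4Pi problem of \cite{SBH} the unknown is a pair
$x=(u,\phi)\in L^2\times H^2$ of object and phase, and $\C=\{u\ge0\}$. Here the
phase component of $q$ is zero, and its object component vanishes where
$u^\dagger>0$. Suppose that $\omega=Tw$ for some $w=(w_u,w_\phi)$ with
$|w_u|\le c\,u^\dagger$ almost everywhere. Then $\ip qw=0$, and
$\xd-\alpha w\in\C$ for $\alpha\le1/c$. Inserting this point in \eqref{eq:bias}
gives $b(\alpha)\le\alpha\|w\|$. Under the assumptions of Theorem
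\ref{thm:main}, estimate \eqref{eq:holder} therefore yields
\[
\|x_{n_*}-\xd\|=\bigO(\delta^{2/3}+\delta').
\]
The constraint may be active on a set of positive measure.

\end{document}
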